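\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\F{\mathbb F}
\def\T{\mathcal T}
\def\M{\mathcal M}
\def\ba{{\bf a}}
\def\bb{{\bf b}}
\def\bc{{\bf c}}
\def\eps{\varepsilon}
\def\Hom{\operatorname{Hom}}
\def\GL{{\rm GL}}
\def\sq{\F^\times/(\F^\times)^2}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title[Multiple flag varieties of finite type]{Orthogonal, symplectic and unitary multiple flag varieties of finite type over arbitrary infinite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the products of flag varieties on which an orthogonal, symplectic or unitary group has finitely many orbits. The ground field is any infinite field, characteristic two included. The form may have any positive Witt index and may be defined over a division algebra. In particular, the hypotheses ``split'' and ``characteristic not two'' are both removed from Matsuki's classification for orthogonal groups.
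\end{abstract}

\maketitle

\section{Introduction}

Multiple flag varieties with finitely many orbits were classified by Magyar, Weyman and Zelevinsky for general linear and symplectic groups over algebraically closed fields (\cite{MWZ1}, \cite{MWZ2}). Matsuki solved the problem for split orthogonal groups over fields of characteristic $\ne2$, in odd degree in \cite{M1} and in even degree in \cite{M2}. Here we solve it for all orthogonal groups over all infinite fields. Characteristic two leads to forms with a form parameter, and in that language the symplectic and unitary groups are treated at the same time.

Let $\F$ be an infinite field and $D$ a finite-dimensional division algebra over $\F$ with an $\F$-linear involution $a\mapsto\bar a$, possibly trivial. Fix $\eps=\pm1$ and an additive subgroup $\Lambda$ of $D$ such that
$$\Lambda_0:=\{a-\eps\bar a\mid a\in D\}\subset\Lambda\subset\{a\in D\mid a=-\eps\bar a\},\qquad \bar a\Lambda a\subset\Lambda\quad(a\in D).$$
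Let $\varphi$ be a sesquilinear form on a finite-dimensional right $D$-space $E$, so that $\varphi(xa,yb)=\bar a\varphi(x,y)b$. Put $\varphi^*(x,y)=\overline{\varphi(y,x)}$. We say that $\varphi$ \emph{defines} the pair
$$h=\varphi+\eps\varphi^*,\qquad Q(x)=\varphi(x,x)+\Lambda\in D/\Lambda.$$
Assume that $h$ is nondegenerate, and let $G$ be the group of linear maps preserving $h$ and $Q$. A subspace is \emph{isotropic} if both $h$ and $Q$ vanish on it. We can write
$$E=\la e_1,\ldots,e_n,f_1,\ldots,f_n\ra\perp A,\qquad h(f_i,e_j)=\delta_{ij},$$
where the $e_i$ span an isotropic subspace, so do the $f_i$, and $A$ contains no isotropic line. We assume $n\ge1$. Put
$$\Omega=\{t\in D\mid t+\Lambda=Q(v)\mbox{ for some }v\in A\}\ \supset\Lambda,$$
and write $t\sim\bar ata$ for $t\in D$, $a\in D^\times$.

\begin{remark}\label{forms}
(i) If $\Lambda=0$, the involution is trivial and we take $\F=D$. Then $G$ is the orthogonal group of a quadratic form. It is split of even degree exactly when $\Omega=0$. We leave aside the case $\Omega=0$, $n=1$, where there are only two isotropic lines.

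(ii) In characteristic two, consider a quadratic form $\widetilde Q$ on $\widetilde E$ which is anisotropic on the radical $R$ of its polar form. Put $E=\widetilde E/R$ and $\Lambda=\widetilde Q(R)$. A vector of $\widetilde E$ is determined by its image in $E$ and its $\widetilde Q$-value. So isotropic subspaces and isometries of $E$ lift uniquely to $\widetilde E$. This covers the forms of odd degree.

(iii) The trivial involution with $\eps=-1$ and $\Lambda=D$ gives the symplectic groups. Nontrivial involutions give the unitary groups.
\end{remark}

Let $\ba=(\alpha_1,\ldots,\alpha_p)$ be a sequence of positive integers with $\alpha_0:=n-\sum_{i\ge1}\alpha_i\ge0$. Denote by $M_\ba$ the set of flags of \emph{type} $\ba$, that is, of chains $V_1\subset\cdots\subset V_p$ of isotropic subspaces with $\dim V_i=\alpha_1+\cdots+\alpha_i$. We call the $V_i$ the \emph{members} of the flag. A product $\M=M_{\ba_1}\times\cdots\times M_{\ba_k}$ is \emph{of finite type} if $G$, acting diagonally, has finitely many orbits on it. For $k\le2$ this always holds, by the Bruhat decomposition.

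\begin{proposition}\label{four}
If $\M$ is of finite type, then $k\le3$.
\end{proposition}

It remains to study $\T=\T_{\ba,\bb,\bc}=M_\ba\times M_\bb\times M_\bc$, where $\bb=(\beta_1,\ldots,\beta_q)$ and $\bc=(\gamma_1,\ldots,\gamma_r)$. There is an arithmetic obstruction.

\begin{proposition}\label{arith}
If $\T$ is of finite type, then
$${\rm(C)}\qquad |\Omega/{\sim}|<\infty,\quad\mbox{and}\quad\max(\alpha_1,\beta_1,\gamma_1)<n\Longrightarrow|D/{\sim}|<\infty.$$
\end{proposition}

The set $D/{\sim}$ is finite only if the involution is trivial (Lemma \ref{classes}), and then it consists of $0$ and the square classes. The classification is given by the next two theorems.

\begin{theorem}\label{main}
Suppose $\Omega\ne0$. Then $\T$ is of finite type if and only if {\rm(C)} holds and, after a permutation of $\ba,\bb,\bc$, one of the following holds.

{\rm(I)} $\ba=(1)$ and $\bb=(\beta)$.

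{\rm(II)} $\ba=(n)$ and $\bb=(\beta)$, with $\beta=n$ or $r\le2$; moreover either $A=0$, or $\Lambda=0$ and $\dim A=1$.
\end{theorem}

For a type $\bc$, let $m(\bc)$ be the number of members of dimension less than $n$, and put
$$\ell(\bc)=\min(\gamma_0,1)+\sum_{i=1}^r\min(\gamma_i,2)\ \le n.$$
When $\Omega=0$ and $n=2$, the map $M_{(1,1)}\to M_{(1)}$ is two-to-one, and in the following statement we replace the type $(1,1)$ by $(1)$.

\begin{theorem}\label{even}
Suppose $\Omega=0$. Then $\T$ is of finite type if and only if it satisfies {\rm(C)}, the condition

${\rm(C')}$ $|\sq|<\infty$ if, for some ordering of the types, $\ba=(n)$ and either $m(\bb),m(\bc)\ge2$, or $\bb=(\beta)$ with $3\le\beta\le n-2$ and $m(\bc)\ge4$,

\noindent and, after a permutation of $\ba,\bb,\bc$, one of the following.

{\rm(III)} $\ba=(1)$ and $m(\bb)\le1$.

{\rm(IV)} $\ba=(n)$ and $\ell(\bb)\le3$; if $\bb=(\beta)$ with $4\le\beta\le n-2$, then also $\ell(\bc)\le5$.
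\end{theorem}

We record two special cases of Theorem \ref{main}. For the first, note that in characteristic two Remark \ref{forms} (ii) gives $A=0$ and $\Omega=\Lambda=\{a^2\mid a\in\F\}$.

\begin{corollary}
Let $G$ be the orthogonal group of $x_0^2+x_1y_1+\cdots+x_ny_n$ over any infinite field. Then $\T$ is of finite type if and only if its type is, up to order,
$$((1),(\beta),\bc),\qquad((n),(n),\bc),\qquad\mbox{or}\quad((n),(\beta),\bc)\mbox{ with }r\le2,$$
and either one of the three types is $(n)$ or $|\sq|<\infty$.
\end{corollary}

\begin{corollary}
Let $\F=\mathbb R$. Up to order, the triple flag varieties of finite type are as follows.

{\rm(i)} For ${\rm O}(p,n)$ with $p\ge n+2$, the varieties $\T_{(1),(\beta),\bc}$.

{\rm(ii)} For ${\rm U}(n,n)$, ${\rm Sp}(n,n)$ and ${\rm O}^*(4n)$, the varieties $\T_{(n),(\beta),\bc}$ with $\beta\in\{1,n\}$ or $r\le2$.

{\rm(iii)} For ${\rm U}(p,n)$ and ${\rm Sp}(p,n)$ with $p>n$, and for ${\rm O}^*(4n+2)$, there are none.
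\end{corollary}

\begin{remark}\label{known}
(i) If $\Lambda=0$ and $\dim A=1$, then ${\rm char}\,\F\ne2$ and $G$ is the split orthogonal group of degree $2n+1$. In this case Theorem \ref{main} is the classification in \cite{M1} (Propositions 1.3, 1.4 and Theorem 1.6 there). We quote it and prove all the other cases.

(ii) For ${\rm char}\,\F\ne2$, Theorem \ref{even} restates the classification in \cite{M2}. It is new in characteristic two. Our proof works in every characteristic and does not use the results of \cite{M2}.

(iii) For symplectic groups over algebraically closed fields, the list in Theorem \ref{main} is that of \cite{MWZ2}. The proof there identifies symplectic and linear equivalence of flags by taking square roots of automorphisms. This step is not available in characteristic two or over a general field.

(iv) Triples of isotropic subspaces of a symplectic space over a perfect field of characteristic $\ne2$ are classified in \cite{HLW}. Clerc and Neeb \cite{CN} described the orbits of triples in Shilov boundaries, and raised the question of finite type for other real flag manifolds.
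\end{remark}

Section 2 contains all the necessity statements. In Section 3 we prove finiteness in case (II) by means of Dynkin quivers. The new point is that in characteristic two the forms on an indecomposable representation carry an extra invariant, and that this invariant is a single element of $\Lambda/\Lambda_0$. Section 4 treats (I) and (III). In Section 5 we reduce (IV) to the general linear group. The appendix contains an elementary lemma and the facts on quivers that we quote.

Two standard facts are used throughout (\cite[\S6.2]{HO}, \cite[Chapters 7, 8]{T}). Every isometry between subspaces of $E$ extends to an element of $G$ (Witt's theorem). For any two flags, the vectors $e_i,f_i$ can be chosen so that each member is spanned by some of them.

\section{Exclusion of the infinite types}

Forgetting a flag or a member is a $G$-equivariant surjection. So we may do this freely when proving that a variety is of infinite type.

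\subsection{Flagged spaces}

A \emph{flagged space} is a finite-dimensional space $N$ over $D$ or $\F$ with $k$ chains
$$0=N_{j,0}\subset N_{j,1}\subset\cdots\subset N_{j,\nu_j}=N\qquad(j=1,\ldots,k),$$
repetitions being allowed. The numbers $\dim N_{j,s}/N_{j,s-1}$ are its \emph{jumps}. Morphisms are linear maps respecting the chains, and the Krull--Schmidt theorem holds. The dual $N^*$ is the space of semilinear functionals, with $N^*_{j,s}$ the annihilator of $N_{j,\nu_j-s}$. For $N$ over $\F$ we write $N_D=N\otimes_\F D$.

A multiple flag makes $E$ a flagged space: complete each flag to the chain $V_1\subset\cdots\subset V_p\subset V_p^\perp\subset\cdots\subset V_1^\perp$, listing $V_p$ once if $V_p=V_p^\perp$. Then $h$ is an isomorphism $E\to E^*$. Conversely, a flagged space $N$ gives a multiple flag in $H(N)=N\oplus N^*$, where the two summands are isotropic and naturally paired. A chain with jumps $d_1,\ldots,d_\nu$ gives the type with parts $d_i+d_{\nu+1-i}$, $1\le i\le\nu/2$.

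Let $E'$ be spanned by the $e_i,f_i$ with $i\le n'$, with or without $A$. For a type $\ba'$ in $E'$, zero parts being allowed, write $\ba'\le\ba$ if $\alpha'_i\le\alpha_i$ for $i=0,\ldots,p$. A flag of type $\ba'$ then has an \emph{extension} of type $\ba$: add to each member the space $\la e_n,e_{n-1},\ldots\ra$ of the required dimension. The two parts of the next lemma are the reductions used in \cite{MWZ2} and in \cite[Lemma 2.1]{M1}.

\begin{lemma}\label{pad}
Suppose the extensions of two multiple flags of the same type in $E'$ are $G$-conjugate.

{\rm(i)} The two multiple flags give isomorphic flagged spaces.

{\rm(ii)} If the members of each of them span $E'$, they are conjugate by an isometry of $E'$.
\end{lemma}

\begin{proof}
Part (i) is Krull--Schmidt cancellation. In (ii), the members of either extension span $E'\oplus Z$, where $Z$ is the largest space added. The conjugating element preserves $E'\oplus Z$ and its radical $Z$, so it acts on the quotient $E'$.
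\end{proof}

The next lemma uses the four minimal infinite types of \cite{MWZ1}.

\begin{lemma}\label{affine}
The variety is of infinite type in each of the following cases.

{\rm(i)} $k=4$ and $n\ge2$.

{\rm(ii)} $\ell(\ba),\ell(\bb),\ell(\bc)\ge3$.

{\rm(iii)} $\ba=(n)$ and $\ell(\bb),\ell(\bc)\ge4$.

{\rm(iv)} $\ba=(n)$, $\bb=(\beta)$ with $4\le\beta\le n-2$, and $\ell(\bc)\ge6$.
\end{lemma}

\begin{proof}
Consider flagged spaces $N$ over $\F$ of dimension $d=2,3,4,6$, respectively, with nonzero jumps
$$(11)(11)(11)(11),\quad(111)(111)(111),\quad(22)(1^4)(1^4),\quad(33)(222)(1^6).$$
By the hypotheses, the jumps can be placed so that the types of $H(N_D)$ are $\le$ the given ones. (In (i), every type has $\ell\ge2$.) In each case the variety of such chains in $\F^d$ has dimension $d^2>\dim{\rm PGL}_d$, and its $\F$-points are Zariski dense. Hence there are infinitely many isomorphism classes of $N$. As a flagged space over $\F$, $H(N_D)$ has $N$ as a direct summand, and it has only finitely many summands up to isomorphism. Now apply Lemma \ref{pad} (i).
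\end{proof}

\subsection{Proof of Proposition \ref{four}}

By Lemma \ref{affine} (i), we may assume $n=1$ and $\Omega\ne0$. Choose $t\ne0$ and $v\in A$ with $Q(v)=t+\Lambda$. For $s\in\F^\times$ take the isotropic vectors
$$x_1=e_1,\quad x_2=f_1,\quad x_3=f_1+v-e_1t,\quad x_4=f_1+vs-e_1ts^2.$$
The conjugacy class of $h(x_3,x_1)^{-1}h(x_3,x_2)h(x_4,x_2)^{-1}h(x_4,x_1)=s^{-2}$ depends only on the orbit of the four lines $x_iD$. \hfill$\square$

\subsection{Proof of Proposition \ref{arith} and a related lemma}

Let $d\le n$. Take vectors $v_1,\ldots,v_d$ orthogonal to $e_1,f_1,\ldots,e_d,f_d$ and a $d\times d$ matrix $T$. Let $X_1,X_2,X_3$ have the bases
$$(f_j),\qquad\Bigl(f_j+v_j-\sum_ie_iT_{ij}\Bigr),\qquad(e_j)\qquad(j=1,\ldots,d).$$
Suppose that $V_i=X_i\oplus Z_i$ is isotropic and $Z_i\perp V_1+V_2+V_3$ for each $i$. Then $Z_i=V_i\cap(V_1+V_2+V_3)^\perp$. If $H_{ij}$ is the matrix of $h$ on $V_i/Z_i\times V_j/Z_j$, then
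$$H_{12}H_{32}^{-1}H_{31}=-T.$$
A change of the three bases replaces this product by a congruent matrix. So the congruence class of $T$ is an invariant of the orbit of $(V_1,V_2,V_3)$.

Take $d=1$ and $T=(t)$. Any $t\in\Omega$ occurs, with $v_1\in A$ and $Z_i\subset\la e_2,\ldots,e_n\ra$. If $\max(\alpha_1,\beta_1,\gamma_1)<n$, any $t\in D$ occurs, with $v_1=f_2+e_2t$ and $Z_i\subset\la e_3,\ldots,e_n\ra$. This proves Proposition \ref{arith}.

\begin{lemma}\label{kernel}
Suppose $\Lambda=0$ and $\dim A\ge2$. If none of $\ba,\bb,\bc$ is $(1)$, then $\T$ is of infinite type.
\end{lemma}

\begin{proof}
Each flag has a member of dimension at least two. Choose $v_1,v_2\in A$ spanning a plane on which $h$ is nondegenerate. Put $a=Q(v_1)$, $b=h(v_1,v_2)$, $c=Q(v_2)$, so that $4ac-b^2\ne0$. Take $d=2$, $Z_i\subset\la e_3,\ldots,e_n\ra$ and
$$T=\begin{pmatrix}a&s\\b-s&c\end{pmatrix}\qquad(s\in\F).$$
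Then $X_2$ is isotropic. The invariant $\det(T+{}^tT)/\det T=(4ac-b^2)/(s^2-bs+ac)$ takes infinitely many values.
\end{proof}

\subsection{Three families with a cross ratio}

The families below have the same types as those used for ${\rm O}_5$ and ${\rm O}_7$ in \cite{M1}.

\begin{lemma}\label{cross}
$\T$ is of infinite type in each of the following cases.

{\rm(i)} $\ba=(1)$, and either $\Omega\ne0$ and $q,r\ge2$, or $\Omega=0$ and $m(\bb),m(\bc)\ge2$.

{\rm(ii)} $\Lambda\ne0$ and $q,r\ge2$.

{\rm(iii)} $\Lambda\ne0$, $\ba=(n)$, $\bb=(\beta)$ with $2\le\beta\le n-1$, and $r\ge3$.
\end{lemma}

\begin{proof}
Put $U=\la e_1,e_2\ra$, $U'=\la f_1,f_2\ra$ and $l_s=\la e_1+e_2s\ra$ for $s\in\F^\times$. The ratio $s/s'$ is a linear invariant of the four lines $\la e_1\ra,\la e_2\ra,l_s,l_{s'}$. We give triples from which such lines are obtained by the operations $+$, $\cap$ and $\perp$. Since $\perp$ exchanges $+$ and $\cap$, these lines are respected by isomorphisms of flagged spaces, and Lemma \ref{pad} (i) applies.

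(i) Choose $v$ with $Q(v)=t+\Lambda$, $t\ne0$. If $\Omega\ne0$, we take $n'=2$ and $v\in A\subset E'$; otherwise $n'=3$ and $v=f_3+e_3$. Consider
$$W=\la f_1+v-e_1t\ra,\qquad l_s\subset U,\qquad\la f_1-f_2\ra\subset U'.$$
Then $U\cap(W+U'^\perp)=\la e_1\ra$, $U\cap W^\perp=\la e_2\ra$ and $U\cap\la f_1-f_2\ra^\perp=l_1$. So $s$ is an invariant.

(ii) By (i), we may assume $\ba=(\alpha)$ with $\alpha\ge2$. Take $0\ne\lambda\in\Lambda$, $n'=2$ and
$$W=\la f_1+e_1\lambda,f_2+e_2\lambda\ra,\qquad l_s\subset U,\qquad\la f_2\ra\subset U'.$$
We have $U\cap\la f_2\ra^\perp=\la e_1\ra$. The operation $l\mapsto U\cap((l^\perp\cap W)+U')$ sends $\la e_1\ra$ to $\la e_2\ra$ and $l_s$ to $l_{-1/s}$. So $s^2$ is an invariant.

(iii) Take $n'=3$, the same $W$, and the triple
$$V'=\la f_1,f_2,f_3\ra,\qquad W,\qquad\la e_1+e_3\ra\subset\la e_1+e_3\ra+l_s\subset V=\la e_1,e_2,e_3\ra.$$
We recover $U=V\cap(W+V')$, $\la e_3\ra=V\cap W^\perp$ and $\la e_1\ra=U\cap(\la e_1+e_3\ra+\la e_3\ra)$. The middle member of the third flag meets $U$ in $l_s$. Now argue as in (ii), with $V'$ in place of $U'$.
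\end{proof}

\subsection{Two arithmetic lemmas}

\begin{lemma}\label{classes}
If $\Lambda\ne0$ and $A\ne0$, then $\Omega/{\sim}$ is infinite. If the involution is nontrivial, then $D/{\sim}$ is infinite.
\end{lemma}

\begin{proof}
Suppose first that the involution is nontrivial. Then neither of the maps $a\mapsto a\pm\eps\bar a$ is zero. Take $0\ne\lambda\in\Lambda_0$ and any $t_0$ with $c=t_0+\eps\bar t_0\ne0$. The $\F$-determinant of left multiplication by $(t+\eps\bar t)^{-1}t$ depends only on the class of $t$. For $t=t_0+s\lambda$ with $s\in\F$, we have $t+\eps\bar t=c$, and this determinant is a nonconstant polynomial in $s$. So $t_0+\Lambda$ meets infinitely many classes. If $A\ne0$, there is $v\in A$ with $h(v,v)\ne0$, since otherwise $a+\eps\bar a=0$ for every value $a$ of $h$ on $A$. Taking $t_0=\varphi(v,v)$ gives $t_0+\Lambda\subset\Omega$.

Suppose next that the involution is trivial, $0\ne\lambda\in\Lambda$ and $0\ne v\in A$. Then $t_0=\varphi(v,v)\notin\Lambda$, so $0\ne\Lambda\ne D$ and the characteristic is two. Thus $\Lambda$ is a vector space over the field of squares in $D$. If $a^2(t_0+s^2\lambda)=t_0+s'^2\lambda$, then $(a^2-1)t_0\in\Lambda$, whence $a=1$ and $s=s'$.
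\end{proof}

\begin{lemma}\label{Cprime}
If $\Omega=0$ and $\T$ is of finite type, then ${\rm(C')}$ holds.
\end{lemma}

\begin{proof}
By Lemma \ref{pad} (ii), it suffices to find triples whose members span $E$ and which have an arbitrary square class as an invariant, for the types $((3),(1,1),(1,1))$ with $n=3$ and $((5),(3),(1^4))$ with $n=5$. Write $n=2d-1$. Take the first flag $V=\la e_1,\ldots,e_n\ra$ and the third flag $\la f_n\ra\subset\cdots\subset\la f_2,\ldots,f_n\ra$. For an alternating $d\times d$ matrix $(\omega_{ij})$, let $U$ be spanned by
$$u_i=f_i+\sum_{j=1}^d\omega_{ij}e_j+z_i\qquad(i=1,\ldots,d),$$
where $z_1=0$ and $z_i=e_{d+i-1}$ for $i>1$. The second flag is $U$ if $d=3$, and $\la u_1+u_2\ra\subset U$ if $d=2$.

An isometry between two such triples preserves $\la f_1,\ldots,f_n\ra$, the only isotropic complement of $V$ containing $f_2,\ldots,f_n$. So it preserves all the spaces $\la f_i,\ldots,f_n\ra$ and $\la e_1,\ldots,e_i\ra$. Since
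$$\la u_i\ra=U\cap\la e_1,\ldots,e_{d+i-1},f_i,\ldots,f_n\ra,$$
it sends $u_i$ to $a_iu'_i$ with $a_i\in\F^\times$, and $\omega_{ij}=a_ia_j\omega'_{ij}$. If $d=3$, the square class of $\omega_{12}\omega_{13}\omega_{23}$ is therefore invariant. If $d=2$, then $a_1=a_2$, and the square class of $\omega_{12}$ is invariant.
\end{proof}

\subsection{Conclusion}

Let $\T$ be of finite type, so that (C) holds. Note that for $n\ge3$ the only types with $\ell\le2$ are $(1)$ and $(n)$.

If $\Lambda=0$ and $\dim A\ge2$, Lemmas \ref{kernel} and \ref{cross} (i) give (I).

If $\Lambda\ne0$, then $A=0$ by Lemma \ref{classes}, and two of the flags have a single member by Lemma \ref{cross} (ii). If one type is $(1)$, we have (I). If no type were $(1)$ or $(n)$, we would have $n\ge3$, contradicting Lemma \ref{affine} (ii). In the remaining case we may assume $\ba=(n)$ and $\bb=(\beta)$ with $\beta\ge2$, and Lemma \ref{cross} (iii) gives (II).

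If $\Omega=0$, we may assume $\ba=(1)$ or $(n)$ by Lemma \ref{affine} (ii). Then Lemma \ref{cross} (i) gives (III), or Lemma \ref{affine} (iii), (iv) gives (IV).

With Lemma \ref{Cprime} and Remark \ref{known} (i), this proves the ``only if'' parts of both theorems.

\section{Orbits on $\T_{(n),(\beta),\bc}$ for $\beta=n$ or $r\le2$}

In this section $A=0$, and $\Lambda$ may be zero. The lengths $(\nu_1,\nu_2,\nu_3)$ are $(2,2,\nu)$, or $(2,3,\nu)$ with $\nu\le5$, so Proposition \ref{quiver} applies. The letter $N$ denotes an indecomposable flagged space over $\F$, and $d=\dim N$.

\subsection{Preliminaries}

A bilinear or sesquilinear form is \emph{$j$-compatible} if it vanishes on the product of the terms $s$ and $\nu_j-s$ of the $j$-th chain, for all $s$. It is \emph{compatible} if this holds for $j=1,2,3$. The compatible bilinear forms on $N$ make up $\Hom(N,N^*)$, and the compatible sesquilinear forms on $N_D$ make up $\Hom(N,N^*)\otimes D$. Let $\mathcal B$ be the space of bilinear forms on $N$, and $\mathcal B_j$ the subspace of $j$-compatible ones. By Proposition \ref{quiver} (iii),
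\begin{equation}\label{onto}
\Hom(N,N^*)\ne0\ \Longrightarrow\ \mathcal B\to\bigoplus_{j=1}^3\mathcal B/\mathcal B_j\mbox{ is surjective.}
\end{equation}

Put $S_j=N_{j,\lfloor\nu_j/2\rfloor}$ and $\sigma=\sum\dim S_j$. Let $K$ be the kernel of the sum map $S_1\oplus S_2\oplus S_3\to N$. If a linear form $\xi$ vanishes on all $S_j$, then $\xi\otimes\xi$ is compatible. Hence
\begin{equation}\label{span}
N=S_1+S_2+S_3\quad\mbox{if }\Hom(N,N^*)=0\mbox{ or }N\cong N^*.
\end{equation}
Indeed, in the second case $d$ is even because $\nu_1=2$, and every nonzero compatible form is nondegenerate.

\begin{lemma}\label{K}
If $\Hom(N,N^*)\ne0$, then $\dim K\le1$.
\end{lemma}

\begin{proof}
Let $N'$ be one-dimensional, with $N'_{j,s}=0$ exactly for $s\le\nu_j/2$. If the sum map is not surjective, then $\Hom(N,N')\ne0$, and Proposition \ref{quiver} (iii) says that $K=0$. So we may assume $\dim K=\sigma-d$.

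Suppose $\sigma\ge d+2$, and consult the list in Proposition \ref{quiver} (ii). If $d\le2$, then $S_3=N$ and all compatible forms vanish. If $d\ge3$, then $\nu_2=3$, and by inserting zero jumps symmetrically we may assume $\nu_3=5$. For a chain with jumps $d_s$, the codimension $c_j$ of $\mathcal B_j$ is $\sum_{s+t\le\nu_j}d_sd_t$. For $j=1,2,3$ this is
$$d_1^2,\qquad d_1^2+2d_1d_2,\qquad(d_1+d_2)^2+2(d_1+d_2)d_3+2d_1d_4.$$
The inequality $\sigma\ge d+2$ forces each $\dim S_j$ to take its largest possible value. We obtain the following table.
$$\begin{array}{c|c|c}
d&(\dim S_1,\dim S_2,\dim S_3)&\mbox{lower bounds for }(c_1,c_2,c_3)\\\hline
3&(2,1,2)&(4,3,4)\\
4&(2,2,2)&(4,8,6)\\
5&(3,2,2)&(9,8,10)\\
6&(3,2,3)&(9,12,17)
\end{array}$$
In each row $c_1+c_2+c_3>d^2$, contrary to (\ref{onto}).
\end{proof}

\subsection{An invariant of forms on $N_D$}

By a \emph{form} on $N_D$ we now mean a pair $(h,Q)$, defined by some sesquilinear form and possibly degenerate, such that $h$ is compatible and $Q$ vanishes on each $(S_j)_D$. Forms make up an additive group. Every compatible $\varphi$ defines a form. If $\Hom(N,N^*)=0$, the only form is zero, by (\ref{span}).

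Suppose $\Hom(N,N^*)\ne0$. Fix a generator $(u_1,u_2,u_3)$ of $K$, which is zero if $K=0$. Since $Q$ vanishes at $u_1$, $u_2$ and $u_1+u_2$, every form satisfies $h(u_1,u_2)\in\Lambda$.

\begin{lemma}\label{lift}
If $h(u_1,u_2)\in\Lambda_0$, then $(h,Q)$ is defined by a compatible sesquilinear form.
\end{lemma}

\begin{proof}
If ${\rm char}\,\F\ne2$, take $h/2$. Assume ${\rm char}\,\F=2$, and let $\varphi$ define $(h,Q)$. The group $\Lambda/\Lambda_0$ is a right $D$-space under $\lambda\cdot a=\bar a\lambda a$. We have
$$\varphi(x+y,x+y)\equiv\varphi(x,x)+\varphi(y,y)+h(x,y)\pmod{\Lambda_0}.$$
So $x\mapsto\varphi(x,x)$ induces linear maps $(S_j)_D\to\Lambda/\Lambda_0$, and the sum of their values at $u_1,u_2,u_3$ is the class of $h(u_1,u_2)$, which is zero. Hence they are restrictions of one linear map $N_D\to\Lambda/\Lambda_0$. That map is induced by $x\mapsto\delta(x,x)$ for a diagonal sesquilinear form $\delta$ with entries in $\Lambda$. The form $\varphi+\delta$ also defines $(h,Q)$. So we may assume $\varphi(x,x)\in\Lambda_0$ on each $(S_j)_D$.

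In a basis adapted to the $j$-th chain, $j$-compatibility means the vanishing of a symmetric set of matrix entries. On this set we have $\varphi_{ik}=\overline{\varphi_{ki}}$, as $h$ is compatible, and $\varphi_{ii}\in\Lambda_0$. Thus $\varphi+\psi_j+\psi_j^*$ is $j$-compatible for some sesquilinear $\psi_j$. By (\ref{onto}), tensored with $D$, there is a $\psi$ such that $\psi-\psi_j$ is $j$-compatible for every $j$. Then $\varphi+\psi+\psi^*$ is compatible and defines $(h,Q)$.
\end{proof}

\begin{lemma}\label{selfdual}
Suppose $N\cong N^*$. Then $\Hom(N,N^*)$ has an alternating generator $B$ such that every form on $N_D$ has $h=B\otimes\lambda$ with $\lambda\in\Lambda$. The form is determined by $\lambda$.
\end{lemma}

\begin{proof}
Let $B$ be a generator. Every form has $h=B\otimes\lambda$ with $\lambda\in D$, and $h$ determines $Q$ by (\ref{span}).

Let ${\rm char}\,\F\ne2$. The dimension of the symmetric part minus that of the alternating part is $d$ for $\mathcal B$ and $\dim S_j$ for $\mathcal B/\mathcal B_j$. By (\ref{onto}) and (\ref{span}), it is $d-\sigma\le0$ for $\F B$. So $B$ is alternating. Hence $\lambda=-\eps\bar\lambda$, that is, $\lambda\in\Lambda$.

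Let ${\rm char}\,\F=2$. Then $B$ is symmetric, and the additive function $B(x,x)$ vanishes by (\ref{span}). So $(B,0)$ is a form for the data $D=\Lambda=\F$. If $B(u_1,u_2)$ were zero, Lemma \ref{lift} would give $B=\varphi+\varphi^*$ with $\varphi\in\F B$, hence $B=0$. We may therefore normalize $B(u_1,u_2)=1$. Then $\lambda=h(u_1,u_2)\in\Lambda$.
\end{proof}

\subsection{Representatives of the orbits}

The first step of the following proof is the usual decomposition in a category with duality; compare \cite{QSS} and \cite{MWZ2}.

\begin{theorem}\label{blocks}
Every triple in $\T$ is an orthogonal sum of blocks of two kinds:

{\rm(a)} $N_D$ with $N\cong N^*$ and $h=B\otimes\lambda$, where $0\ne\lambda\in\Lambda$;

{\rm(b)} $N_D\oplus N^*_D$, with a structure determined by $N$ and an element $\lambda\in\Lambda$, and equal to $H(N_D)$ if $\lambda\in\Lambda_0$.

\noindent Equivalent values of $\lambda$ give isometric blocks. In particular, $\T$ is of finite type if $\Lambda/{\sim}$ is finite.
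\end{theorem}

\begin{proof}
Decompose the flagged space $E$ as $\bigoplus E^i$ with $E^i=(N_i)_D$. Since $h:E\to E^*$ is an isomorphism and each ${\rm End}(E^i)$ is a division ring, some component $E^i\to(E^k)^*$ of $h$ is an isomorphism. If this happens with $i=k$, put $P=E^i$.

Otherwise put $P=E^i\oplus E^k$, where $N_k\cong N_i^*$. We may assume that $E^k$ is isotropic. Indeed, if $N_k\cong N_k^*$, then $h$ is degenerate on $E^k$, hence zero, and (\ref{span}) applies. If not, one of $\Hom(N_i,N_i^*)$ and $\Hom(N_k,N_k^*)$ is zero by Proposition \ref{quiver} (iii).

In both cases $h$ induces an isomorphism $P\to P^*$ of flagged spaces. So the orthogonal projection $E\to E^*\to P^*\to P$ is a morphism, and $E=P\perp P^\perp$ as a flagged space. By induction it remains to describe $P$. In the first case this is Lemma \ref{selfdual}.

In the second case put $N=N_i$ and identify $E^k$ with $N_D^*$ by $h$. Then $P$ is determined by the form induced on $N_D$. If $\Hom(N,N^*)=0$, this form is zero and we put $\lambda=0$. Otherwise put $\lambda=h(u_1,u_2)$. If we replace $N_D$ by the graph of a morphism $g:N_D\to N_D^*$, the form changes by the one defined by $\varphi(x,y)=h(x,gy)$. Every compatible $\varphi$ arises in this way. By Lemma \ref{lift}, applied to the difference of two forms, $P$ is determined by $\lambda+\Lambda_0$.

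Finally, the automorphism $x\otimes z\mapsto x\otimes az$ of $N_D$ replaces $\lambda$ by $\bar a\lambda a$ in both cases.
\end{proof}

Since $\Omega=\Lambda$ when $A=0$, this settles (II), in view of Remark \ref{known} (i).

\section{Finiteness of $\T_{(1),\bb,\bc}$}

\begin{proposition}\label{line}
If {\rm(C)} holds, then $\T_{(1),(\beta),\bc}$ is of finite type.
\end{proposition}

\begin{proof}
If $\bc=(n)$, exchange the last two factors. Then either $\beta=n$ or $D/{\sim}$ is finite. There are finitely many orbits on the last two factors, so we fix the second flag $U$ and the third flag. A basis adapted to both gives $E=(U\oplus U')\perp E'$, with $U'$ isotropic, such that every term of the third chain is the sum of its intersections with $U$, $U'$ and $E'$. The stabilizer of the two flags contains $P\times P'$. Here $P\subset\GL(U)$ is the stabilizer of the induced chain, acting dually on $U'$, and $P'$ is the group of isometries of $E'$ preserving the induced flag.

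Let $u+u'+w$ span an isotropic line, and put $t=-h(u',u)$. Then $Q(w)=t+\Lambda$. If $\beta=n$, then $E'\cong A$ and $t\in\Omega$. Rescaling the vector replaces $t$ by $\bar ata$, so in either case we may assume that $t$ lies in a fixed finite set. Fix $t$.

By Lemma \ref{pair}, applied to the maps $D\to U\to D$ given by $u$ and $h(u',\cdot)$, the pairs $(u,u')$ form finitely many $P$-orbits. Let $W$ be the largest member of the flag in $E'$, and $P_W\subset\GL(W)$ the stabilizer of that flag. The group $P_W$ has finitely many orbits on $W$ and on its dual, and its elements extend to $P'$ by Witt's theorem. This deals with $w\in W$. If $w,w'\notin W$ and the restrictions of $h(w,\cdot)$ and $h(w',\cdot)$ to $W$ are $P_W$-conjugate, we get an isometry $W\oplus wD\to W\oplus w'D$ which preserves the flag and sends $w$ to $w'$. It also extends to $P'$. So the vectors $w$ form finitely many $P'$-orbits.
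\end{proof}

This completes the proof of Theorem \ref{main}.

For (III), it remains to consider $\Omega=0$ and $\bb=(\beta,n-\beta)$. If $\bc=(n)$, use Proposition \ref{line}. Otherwise $\sq$ is finite by (C). Write the second flag as $U_1\subset U_1\oplus U_2$, with $E=(U_1\oplus U_1')\perp(U_2\oplus U_2')$ adapted to the third flag as above. An isotropic vector satisfies $h(u_1',u_1)=-h(u_2',u_2)$, and after rescaling this value lies in a fixed finite set. Lemma \ref{pair}, applied to each summand, gives finiteness.

\section{Finiteness of $\T_{(n),\bb,\bc}$ for split forms of even degree}

Let $\Omega=0$ and $\ba=(n)$, and denote the first flag by $V$. Call a triple \emph{hyperbolic} if $E=L\oplus L'$ with $L,L'$ isotropic and every member is the sum of its intersections with $L$ and $L'$. The same then holds for the orthogonal spaces of the members, so the triple is $H(L)$. A triple with an empty flag is hyperbolic, since two flags have a common adapted basis.

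\begin{lemma}\label{count}
Under {\rm(IV)}, there are finitely many orbits of hyperbolic triples.
\end{lemma}

\begin{proof}
The first chain of $L$ has at most two nonzero jumps, and the second has at most three. If the second has three, then by (IV) either one of them is $1$, or the third chain has at most five. In all these cases, \cite[Theorem 2.2]{MWZ1} states that there are finitely many isomorphism classes with given jumps over $\overline\F$. The same holds over $\F$ by the Noether--Deuring theorem.
\end{proof}

\begin{proposition}\label{hyp}
Every triple is hyperbolic in each of the following cases.

{\rm(1)} $\bb=(\beta)$, with $\beta=n$ or $r\le2$.

{\rm(2)} $\bb=(\beta)$, with $\beta\le2$, or with $\beta=3$ and $m(\bc)\le3$.

{\rm(3)} $\bb=(n-1)$, $(1,n-1)$ or $(n-1,1)$.

{\rm(4)} $\bb=(\beta)$, $\ell(\bc)\le5$ and $m(\bc)\le3$.

{\rm(5)} $\bb=(1,1)$ and $m(\bc)\le1$.
\end{proposition}

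Case (1) is Theorem \ref{blocks} with $\Lambda=0$.

\subsection{Case of $\bb=(\beta)$ with $\beta\le3$}\label{small}

Let $U$ be the second flag and $E_0\subset\cdots\subset E_\nu$ the third chain. Choose an isotropic complement $V'$ of $V$ with $E_s=(E_s\cap V)\oplus(E_s\cap V')$ for all $s$. Let $x:U\to V$ and $y:U\to V'=V^*$ be the projections. The \emph{data} of $U$ are the alternating form $\omega(u,u')=h(xu,yu')$ and the two chains $x^{-1}(E_s)$ and $y^{-1}(E_s)$. Apply Lemma \ref{pair} to $x$ and the transpose $V\to U^*$ of $y$. It shows that an isomorphism between the data of two such subspaces is induced by an element of $G$ preserving $V$, $V'$ and all $E_s$.

Choose a basis $(u_i)$ of $U$ adapted to both chains, and put $\omega_{ij}=\omega(u_i,u_j)$. Suppose that $\beta\le2$, or that some $\omega_{ij}$ with $i\ne j$ is zero. Take $t\in\F^\times$ with $t^2\ne1$. For suitable signs, $u_i\mapsto t^{\pm1}u_i$ preserves the data, so it is induced by a $g\in G$ fixing the triple. Let $L,L'$ be the generalized eigenspaces of $g$ for $t,t^{-1}$. They are isotropic, because $h$ and $Q$ are $g$-invariant and $t^2\ne1$. Every member decomposes along $E=(L\oplus L')\perp E'$, and $U\subset L\oplus L'$. Only two flags remain in $E'$, so the triple is hyperbolic.

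Now suppose that $\beta=3$ and the triple is not hyperbolic. By rescaling the $u_i$ we can make $\omega_{12}=\omega_{13}=1$ and change $\omega_{23}$ by any square. With Lemma \ref{count}, this gives
\begin{equation}\label{three}
|\sq|<\infty\ \Longrightarrow\ \T_{(n),(3),\bc}\mbox{ is of finite type.}
\end{equation}

To prove case (2), we show that $m(\bc)\ge4$. The \emph{level} of a vector is the least $s$ such that it lies in $E_s$. Let $\xi_i,\eta_i$ be the levels of $xu_i,yu_i$, and put $s^*=\nu+1-s$. If $\xi_i\le\xi_j$ and $\eta_i\le\eta_j$ for some $i\ne j$, we could add a multiple of $u_i$ to $u_j$ and make $\omega_{jk}=0$ for the third index $k$. So, after renumbering,
$$\xi_1<\xi_2<\xi_3,\qquad\eta_1>\eta_2>\eta_3.$$
Also $\eta_3^*\le\xi_1$, because $\omega_{13}\ne0$. Extend the $yu_i$ to an adapted basis of $V'$. The dual basis contains vectors $v_i\in V$ of level $\eta_i^*$ with $h(v_i,yu_j)=\delta_{ij}$.

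Suppose $\eta_2^*\le\eta_1$. Then the isometry
$$z\mapsto z-\omega_{12}\bigl(h(v_1,z)v_2-h(v_2,z)v_1\bigr)$$
preserves $V$ and all $E_s$. It does not change the levels $\xi_i,\eta_i$, since $\eta_1^*<\eta_2^*<\xi_1$. So it takes $(u_i)$ to an adapted basis with $\omega_{12}=0$, a contradiction. Hence
$$\eta_2<\eta_1<\eta_2^*<\eta_3^*\le\xi_1<\xi_2<\xi_3\le\nu.$$
It follows that $\eta_2^*\le\nu-3$, so $\eta_2\ge4$, $\eta_2^*\ge6$ and $\nu\ge9$. This means $m(\bc)\ge4$.

\subsection{Removal of a member}

Let $W$ be a member of a triple $\tau$ which is not the largest in its flag. Let $W_-\subset W\subset W_+$ be its neighbors, where $W_-$ may be zero. Assume that $\dim W/W_-=1$ or $\dim W_+/W=1$. Let $\tau^\circ$ be the triple with $W$ removed.

\begin{lemma}\label{remove}
Suppose that $\tau^\circ=H(L)$ with $L$ decomposable, and that all triples of smaller dimension with types $\le$ those of $\tau$ are hyperbolic. Then $\tau$ is hyperbolic.
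\end{lemma}

\begin{proof}
The triple $\tau^\circ$ decomposes along some $E=E^1\perp E^2$ with $E^i\ne0$. Let $W^i$ be the projection of $W$ to $E^i$ if $\dim W/W_-=1$, and let $W^i=W\cap E^i$ otherwise. Inserting $W^i$ gives a triple in $E^i$ whose types are $\le$ those of $\tau$. It is hyperbolic, say for $E^i=L_i\oplus L_i'$.

In the first case $\dim W^i/(W_-\cap E^i)\le1$. Exchanging $L_i$ and $L_i'$ if necessary, we get $W^i\subset W_-+L_i$, and so $W\subset W_-+L_1+L_2$. In the second case we similarly get $W_+\cap L_i'\subset W^i$, and so $W_+\cap(L_1'+L_2')\subset W$. In either case $W$ decomposes along $(L_1+L_2)\oplus(L_1'+L_2')$, as do all other members.
\end{proof}

\subsection{Cases (3), (4) and (5) of Proposition \ref{hyp}}

We use induction on $n$, and in (4) also on $r$. The functions $\ell$ and $m$ do not increase on passing to a smaller type. So the smaller triples in Lemma \ref{remove} have an empty flag, or belong to the same case or an earlier one. Thus, once $\tau^\circ=H(L)$, we may assume that $L$ is indecomposable.

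(3) A flag of type $(n-1)$ can be completed to one of type $(n-1,1)$. In the other two types remove the first member. Then $\tau^\circ=H(L)$ by (1), and $n=2$ by Proposition \ref{quiver} (ii). Identify $E$ with $\F^2\otimes\F^2$ and $Q$ with the determinant, so that $V=x_1\otimes\F^2$. For $j=2,3$, the members of the $j$-th flag are among $\la x_j\otimes y_j\ra$, $x_j\otimes\F^2$ and $\F^2\otimes y_j$, for some $x_j,y_j$. Choose a basis $y,y'$ of $\F^2$ containing multiples of $y_2$ and $y_3$. The triple is hyperbolic for $(\F^2\otimes y)\oplus(\F^2\otimes y')$.

(4) By (1) we may assume $r\ge3$, so one of $\gamma_1,\ldots,\gamma_r$ is $1$. If another is at least $2$, there are adjacent parts, one equal to $1$ and one at least $2$; merge them by removing a member. This lowers $\ell$ by one. If all are $1$, then $\ell(\bc)=m(\bc)+1\le4$; merge the first two. In both cases the new type has $\ell\le4$, and $\tau^\circ=H(L)$ by induction on $r$. The third chain of $L$ has at most four nonzero jumps, so $n\le4$ by Proposition \ref{quiver} (ii). Then $\beta\le2$ or $\beta\ge n-1$, and (1), (2) or (3) applies.

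(5) By (1) and (3), with the last two flags exchanged, we may assume $\bc=(\gamma,n-\gamma)$ with $2\le\gamma\le n-2$. Remove the line $W$ from the second flag. Then $\tau^\circ=H(L)$ by (2), and again $n\le4$. So $n=4$, and the jumps of $L$ are $(22)(121)(1111)$. Hence $L\cong L^*$. Let $B:L\to L^*$ be the alternating isomorphism of Lemma \ref{selfdual}. For $s\in\F$, the graph $L_s$ of $sB$ is isotropic, and $\tau^\circ$ is hyperbolic for $L_s\oplus L^*$. Every line of the plane $W_+$ lies in $L^*$ or in some $L_s$. So $\tau$ is hyperbolic. \hfill$\square$

\subsection{End of the proof of Theorem \ref{even}}

Assume (IV) and ${\rm(C')}$. The types with $\ell(\bb)\le3$ are $(\beta)$, $(1,1)$, $(1,n-1)$, $(n-1,1)$ and, for $n=3$, $(1,1,1)$. The last may be replaced by $(1,1)$, since the projection is two-to-one. Lemma \ref{count} and Proposition \ref{hyp} leave three cases:
$$\bb=(3),\ m(\bc)\ge4;\qquad\bb=(1,1),\ m(\bc)\ge2;\qquad\bb=(\beta),\ 4\le\beta\le n-2,\ \bc=(1^4).$$
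In each of them $\sq$ is finite by ${\rm(C')}$. The first is settled by (\ref{three}).

In the other two, one flag begins with a line $W$ inside a plane $W_+$. Removing $W$ leads to case (2) or (4) of Proposition \ref{hyp}. So $\tau^\circ$ lies in one of finitely many orbits, and we may fix $\tau^\circ=H(L)$. If $W_+$ lies in $L$ or in $L^*$, then $\tau$ is hyperbolic. Otherwise, the isometries acting by $t$ on $L$ and by $t^{-1}$ on $L^*$ have $2+|\sq|$ orbits on the lines of $W_+$. Together with Section 4, this proves Theorem \ref{even}.

\section{Appendix}

\subsection{A lemma on parabolic subgroups of $\GL(V)$}

\begin{lemma}\label{pair}
Let $0=V_0\subset\cdots\subset V_\nu=V$ be a chain of finite-dimensional $D$-spaces. Let $x,x':X\to V$ and $y,y':V\to Y$ be linear maps such that
$$yx=y'x',\qquad x^{-1}(V_s)=x'^{-1}(V_s),\qquad yV_s=y'V_s\quad\mbox{for all }s.$$
Then there is $g\in\GL(V)$ preserving the chain with $gx=x'$ and $y'g=y$.
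\end{lemma}

\begin{proof}
Choose a basis adapted to the chain and to $xX$. Put $g(xu)=x'u$ on $xX$. For each other basis vector $v$, take the least $s$ with $v\in V_s$ and choose $gv\in V_s$ with $y'gv=yv$. This $g$ has the required properties, except that it may not be invertible. Construct $g'$ in the opposite direction.

Let $V=I\oplus J$ and $V=I'\oplus J'$ be the Fitting decompositions of $g'g$ and $gg'$ into invertible and nilpotent parts. Both are adapted to the chain. The map $g:I\to I'$ is an isomorphism of spaces with chains, so the chains in $J$ and $J'$ have equal jumps. Moreover $xX\subset I$ and $yJ=y'J'=0$. Replace $g|_J$ by any isomorphism $J\to J'$ matching the chains.
\end{proof}

\subsection{Flagged spaces of Dynkin type}

\begin{proposition}\label{quiver}
Let $(\nu_1,\nu_2,\nu_3)$ be $(2,2,\nu)$, or $(2,3,\nu)$ with $\nu\le5$. Let $N,N'$ be indecomposable flagged spaces over $\F$.

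{\rm(i)} $N$ is determined by its jumps, and ${\rm End}(N)=\F$. Every flagged space over $D$ is a direct sum of spaces $N_D$.

{\rm(ii)} Up to order within each chain, the nonzero jumps of $N$ are one of
\begin{gather*}
(1)(1)(1),\quad(11)(11)(11),\quad(21)(111)(111),\\
(22)(211)(1111),\quad(32)(221)(11111),\quad(33)(222)(21111).
\end{gather*}

{\rm(iii)} Suppose $\Hom(N,N')\ne0$. Then $\Hom(N',N)=0$ unless $N\cong N'$. Moreover, let $\mathcal H$ be the space of all linear maps $N\to N'$, and $\mathcal H_j$ the subspace of those respecting the $j$-th chain. Then $\mathcal H\to\bigoplus_j\mathcal H/\mathcal H_j$ is surjective.
\end{proposition}

These are known facts, since flagged spaces are the representations with injective arrows of a star-shaped Dynkin quiver. Over any division ring, the indecomposable representations correspond bijectively to the positive roots (\cite{G}, \cite{DR}). The list in (ii) is the list of roots with nonzero central coordinate; see also \cite[\S2.2]{MWZ1}. Over $\F$, every indecomposable is directing (\cite[\S2.4]{R}). Hence ${\rm End}(N)=\F$, and $\Hom(N,N')\ne0$ implies both ${\rm Ext}^1(N,N')=0$ and the first assertion of (iii). As ${\rm End}(N_D)=D$, the space $N_D$ is the indecomposable over $D$ with the same root. Finally, the map in (iii) has kernel $\Hom(N,N')$, and
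$$\dim\mathcal H-\sum_j\dim\mathcal H/\mathcal H_j=\dim\Hom(N,N')-\dim{\rm Ext}^1(N,N'),$$
both sides being the Euler form of the quiver. So the map is surjective.

\end{document}
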